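# Playing Games with Bounded Entropy: Optimal Convergence Rates and the Second-Order Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repeated zero-sum games in which the maximizer can randomize only through an i.i.d. source that partly leaks to her opponent. Valizadeh and Gohari showed that the $n$-stage max-min value $v_n$ is within $O(\sqrt{\log n}/n^{1/4})$ of its limit $J(h)$, where $h$ is the conditional entropy of the source. We show that the gap is always $O(n^{-1/2})$, and that it is $O(\log n/n)$ unless $h$ is one of the finitely many corners of $J$. Neither rate can be improved in general. At a corner we bound the coefficient of $n^{-1/2}$ from both sides. We determine it exactly in several cases, including every game and every source without leakage. The main tool simulates actions up to a random time at which the private randomness runs out. The maximizer may be unable to compute this time, so she detects it from her payoffs.

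**Keywords:** Repeated games, Bounded entropy, Source simulation, Second-order asymptotics, Tree codes

## 1. Introduction

Mixed actions consume randomness, and a player who has too little of it can be exploited (Budinich and Fortnow, 2011; Hubáček et al., 2015). For repeated zero-sum games, Neyman and Okada (2000) and Gossner and Vieille (2002) found the long-run trade-off between entropy and payoff. In the model of Gossner and Vieille, the maximizer Alice sees one symbol $X_t$ of an i.i.d. source per stage and has no other randomness. Valizadeh and Gohari (2019a) let the minimizer Bob see a correlated symbol $Y_t$. They proved that the max-min value $v_n$ tends to $J(h)$, where $h=H(X|Y)$ and $J$ is a concave function determined by the stage game.

The closest work to ours is Valizadeh and Gohari (2019b); see also Valizadeh and Gohari (2021). We quote from the former. From their main theorem they obtain
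$$J(h)-v_n=O\big(\sqrt{\log n}/n^{1/4}\big),$$
and its free parameters can be retuned to give $O((\log n/n)^{1/3})$. For the non-causal game, where the whole source is seen in advance, they obtain $O(\sqrt{\log n/n})$. They also prove exponential convergence in the non-causal game when $h$ exceeds the entropy of an optimal mixed action. We know of no better general rates, and of no earlier lower bounds on the order of the gap.

This paper finds the optimal general rates. The function $J$ is piecewise affine, and the answer depends on whether $h$ is a corner of it.

- Away from corners, the gap is $O(\log n/n)$. In a simple $3\times2$ game this order is exact, while strategies that ignore Bob's actions lose at least order $n^{-1/2}$.
- At a corner, the gap is $O(n^{-1/2})$, and this order is exact unless an explicit variance vanishes. We find the exact coefficient when there is no leakage, when Alice knows what leaked, and in two further cases. In all of them the causal coefficient is twice the non-causal one.

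### 1.1 A new tool

The earlier strategies generate each block of actions from the previous block of source symbols. Every block needs its own safety margin of entropy, and the unused margin is discarded.

We instead let each action be a function of a growing prefix of the source. The *reserve* $W_t$ is the surprisal of the symbols read so far, given Bob's side information, minus the surprisal of the actions generated so far. Let $T$ be the first time that $W_t$ falls below a level $\gamma$. We show that, over $m$ stages, the stopped sequence $(T,A^T)$ can be simulated with total variation error $O(m^{3/2}e^{-\gamma/2})$. A logarithmic margin is therefore enough.

The time $T$ depends on Bob's observations, so Alice cannot in general compute it. She continues until her realized payoffs become suspiciously low. With high probability this does not happen before $T$. If Bob postpones it beyond $T$, then Alice earns almost the payoff of a mixed action without spending entropy on it.

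**Relation to previous works.** Our random code is a sequential version of the random mapping of Valizadeh and Gohari (2019b). Its second-moment analysis follows the method of privacy amplification (Bennett et al., 1995). Random tree codes are standard in streaming source coding (Palaiyanur and Sahai, 2007), and leftover randomness is recycled in online sampling from fair bits (Draper and Saad, 2025). Our stopping rule is a change-detection test in the tradition of Page (1954).

The variances in our formulas also govern second-order randomness extraction (Hayashi, 2008; Berta et al., 2026). The cancellation between source and target variances is known for block conversion of distributions (Kumagai and Hayashi, 2013), where it is called resonance (Korzekwa et al., 2018). Our converse proofs refine the entropy argument of Neyman and Okada and of Gossner and Vieille.

Section 2 fixes notation. Section 3.1 states the results, Section 3.2 develops the tool, and Sections 3.3–3.5 prove the theorems. Two lemmas are proved in the appendices.

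## 2. Preliminaries

### 2.1 Notations

All alphabets are finite and logarithms are natural. We write $x^t=(x_1,\dots,x_t)$, $z^+=\max\{z,0\}$ and $z^-=(-z)^+$. The set of pmfs on $\mathcal A$ is $\Delta(\mathcal A)$. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend on the game and the source but not on $n$ or on Bob's strategy. In the proofs, $n$ is sufficiently large.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-k})$ for every $k$. By Hoeffding's inequality, for any fixed $\epsilon>0$, a sum of $O(l)$ independent uniformly bounded terms is within $\epsilon\sqrt l\log n$ of its mean w.o.p.

### 2.2 Entropy and its fluctuations

Let $(X,Y)\sim p_{XY}$, where both marginals have full support. Put
$$\imath(x,y)=-\log p_{X|Y}(x|y),\qquad \eta(y)=H(X|Y=y),\qquad h=H(X|Y),$$
$$V_0=\operatorname{Var}\eta(Y),\qquad V_1=\mathbb E\big[(\imath(X,Y)-\eta(Y))^2\big].$$
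Thus $\operatorname{Var}\imath(X,Y)=V_0+V_1$. For $p\in\Delta(\mathcal A)$, let $V(p)$ be the variance of $\log p(A)$ when $A\sim p$. This is a continuous function of $p$.

We use the following consequence of the martingale invariance principle. Here $\langle Z\rangle_t$ is the sum of the conditional variances of the first $t$ increments of $Z$.

**Lemma 1.** *For each $n$, let $(Z_t)_{0\le t\le k}$ be a martingale with $Z_0=0$ and $k=k(n)\le 2n$. Suppose that the conditional fourth moments of the increments are bounded by one constant, and that the distance from $\langle Z\rangle_k/n$ to a fixed interval $[a,b]\subset[0,\infty)$ tends to $0$ in probability. Then all limit points of*
$$\frac{\mathbb E\max_{t\le k}Z_t}{\sqrt{2n/\pi}}\qquad\text{and}\qquad\frac{2\,\mathbb E Z_k^+}{\sqrt{2n/\pi}}$$
*lie in $[\sqrt a,\sqrt b]$.*

The proof is in Appendix A.

## 3. Repeated games with leaked randomness source: optimal rates

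### 3.1 Problem statement and results

Alice and Bob have action sets $\mathcal A$ and $\mathcal B$, and Bob pays Alice $u_{ab}$ when $(a,b)$ is played. The pairs $(X_t,Y_t)$, $t\le n$, are i.i.d. with law $p_{XY}$.

In the *causal* game, $A_t$ is a deterministic function of $(X^t,A^{t-1},B^{t-1})$, and $B_t$ is a deterministic function of $(Y^t,A^{t-1},B^{t-1})$. In the *non-causal* game, $X^t$ and $Y^t$ are replaced by $X^n$ and $Y^n$. Let $v_n$ and $v_n'$ be the max-min values of $\mathbb E[\frac1n\sum_t u_{A_tB_t}]$ in the causal and non-causal games. Allowing Bob to randomize changes neither value, since he has a pure best reply to each strategy of Alice. A strategy of Alice is *autonomous* if it does not depend on Bob's actions.

**Definition 2.** Let $U(p)=\min_b\sum_a p(a)u_{ab}$. Let $J$ be the upper concave envelope on $[0,\infty)$ of $z\mapsto\max\{U(p):H(p)\le z\}$. A *corner* is a point $z>0$ at which $J$ is not differentiable. Put
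$$\mathcal P(z)=\{p\in\Delta(\mathcal A):H(p)=z,\ U(p)=J(z)\}.$$

**Theorem 3** (Valizadeh and Gohari, 2019a). *We have $v_n\le J(h)$ for all $n$, and $v_n\to J(h)$.*

The inequality $v_n'\le J(h)$ holds as well; see Section 3.4.2. The next lemma rests on the familiar fact that entropy is minimized over a polytope at a vertex.

**Lemma 4.** *The function $J$ is nondecreasing, has finitely many affine pieces, and is eventually constant. If $z$ is $0$ or a corner, then $\mathcal P(z)$ is nonempty and compact.*

*Proof.* The polytopes $\{p:U(p)=\sum_ap(a)u_{ab}\}$, $b\in\mathcal B$, cover $\Delta(\mathcal A)$. Let $\mathcal V$ be the set of all their vertices. Writing $p=\sum_v w_vv$ within one polytope gives $U(p)=\sum w_vU(v)$ and $H(p)\ge\sum w_vH(v)$. Hence
$$J(z)=\max\Big\{\sum_v w_vU(v):\ w\in\Delta(\mathcal V),\ \sum_v w_vH(v)\le z\Big\}.$$
The region below the graph of $J$ is thus a polyhedron whose extreme points are among the points $(H(v),U(v))$. This gives all claims except compactness, which follows from continuity of $H$ and $U$. ∎

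**Theorem 5.** *If $h$ is not a corner, then*
$$J(h)-v_n=O\Big(\frac{\log n}{n}\Big)\qquad\text{and}\qquad J(h)-v'_n=O\Big(\frac{\log n}{n}\Big).$$

The proof is in Section 3.3.

Now let $h$ be a corner, with left and right slopes $\lambda_->\lambda_+\ge0$. Let $V_{\min}$ and $V_{\max}$ be the extreme values of $V(p)$ on $\mathcal P(h)$. Define
$$\kappa=(\lambda_--\lambda_+)\sqrt{2/\pi},$$
$$\underline\sigma^2=V_0+\min_{v\in[V_{\min},V_{\max}]}\big(\sqrt{V_1}-\sqrt v\big)^2,\qquad \overline\sigma^2=V_0+V_1+V_{\min}.$$

**Theorem 6.** *If $h$ is a corner, then all limit points of $\sqrt n\,(J(h)-v_n)$ and of $2\sqrt n\,(J(h)-v_n')$ lie in $[\kappa\underline\sigma,\kappa\overline\sigma]$, and both sequences are bounded. Moreover,*
$$v_n=J(h)-\frac{\kappa\underline\sigma+o(1)}{\sqrt n},\qquad v'_n=J(h)-\frac{\kappa\underline\sigma+o(1)}{2\sqrt n}\tag{1}$$
*in each of the following cases:*

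- *(a) The posterior $p_{X|Y}(\cdot|Y)$ is almost surely a function of $X$. This includes $Y$ independent of $X$, and $Y$ a function of $X$.*
- *(b) $V_1=0$, that is, every posterior is uniform on its support.*
- *(c) $V_{\max}=0$, that is, every member of $\mathcal P(h)$ is uniform on its support.*

The proof is in Section 3.4.

**Corollary 7.** *For every game and source, $J(h)-v_n=O(n^{-1/2})$, and likewise for $v_n'$. Without leakage, $\sqrt n\,(J(h)-v_n)$ always converges. Its limit is $0$ away from corners, and at a corner it is*
$$\kappa\min_{v\in[V_{\min},V_{\max}]}\big|\sqrt{V(p_X)}-\sqrt v\big|.$$

**Example 8.** In matching pennies with payoffs $\pm1$, we have $J(z)=\min\{z/\log2-1,0\}$. Let $X$ be two fair bits. With probability $1/2$ both are shown to Bob, and otherwise neither is. Then $h=\log 2$, $V_0=(\log2)^2$ and $V_1=V_{\max}=0$. Hence
$$v_n\sim-\sqrt{2/(\pi n)},\qquad v_n'\sim-1/\sqrt{2\pi n}.$$
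So the rate in Corollary 7 is optimal.

The rate in Theorem 5 is optimal too, and attaining it requires reacting to Bob.

**Theorem 9.** *Let $\mathcal A=\{-1,0,1\}$, $\mathcal B=\{-1,1\}$ and $u_{ab}=|a|/2+ab$. Suppose that $0<h<\log2$ and that $\imath(X,Y)$ is not almost surely a function of $X$. Then $h$ is not a corner, and both $J(h)-v_n$ and $J(h)-v_n'$ have exact order $(\log n)/n$. In either game, for large $n$, an autonomous strategy secures at most $J(h)-c/\sqrt n$.*

For instance, $X$ may be a fair bit that is shown to Bob with probability $1/2$. The proof is in Section 3.5.

**Discussion 10.** The reserve fluctuates on the scale $\sqrt n$. Alice can replenish it by playing an action of lower entropy, at a price of $\lambda_-$ per unit. She can spend it on an action of higher entropy, for a return of $\lambda_+$ per unit. Inside an affine piece the two prices agree, so she pays only for locating the moment of exhaustion. At a corner she loses the difference on every unit she has to buy. In the causal game she must cover the largest deficit along the way, and in the non-causal game only the final deficit. The reflection principle then explains the factor $2$ in (1).

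Outside cases (a)–(c) we do not determine the coefficient at a corner. If in addition $\underline\sigma=0$, we do not determine whether it is positive. Our strategies come from random coding and are not claimed to be efficiently computable.

### 3.2 A technical tool: simulation up to a stopping time

**Definition 11.** A *scheme* of length $m$ consists of:

- integers $0\le k_0\le\dots\le k_m$ with $k_t-k_{t-1}\in\{0,1\}$;
- *targets* $q_1,\dots,q_m\in\Delta(\mathcal A)$;
- kernels $K_t$ from $\mathcal X$ to $\mathcal A$ such that
$$\sum_xp_{X|Y}(x|y)K_t(a|x)=q_t(a)\quad\text{for all }a,y.\tag{2}$$

We take $K_t(\cdot|x)=q_t$ unless stated otherwise, and always when $k_t=k_{t-1}$.

The *random code* $F$ consists of independent variables $F_t(x^{k_t})\sim K_t(\cdot|x_{k_t})$, one for each $t$ and each $x^{k_t}$. Its outputs are $A_t=F_t(X^{k_t})$. For a level $\gamma$, define
$$W_t=\sum_{s\le k_t}\imath(X_s,Y_s)+\sum_{s\le t}\log q_s(A_s),\qquad T=\min\big(\{t\ge0:W_t<\gamma\}\cup\{m\}\big).$$

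For $y=y^{k_m}$, let $P_{y,f}$ be the law given $Y^{k_m}=y$ and $F=f$. Let $P_y$ be the law given $Y^{k_m}=y$ only. Under $P_y$, condition (2) shows that $A_t$ has pmf $q_t$ and is independent of $(X^{k_{t-1}},A^{t-1})$. If we also average over the side information, then $W_t$ is a sum of $k_0+t$ independent bounded terms, and
$$\mathbb EW_t=hk_t-\sum_{s\le t}H(q_s).\tag{3}$$

Let $\delta(y,f)$ be the total variation distance between the laws of $(T,A^T)$ under $P_{y,f}$ and under $P_y$.

**Lemma 12.** *If every nonzero $q_t(a)$ is at least $e^{-D}$, then for every $y$,*
$$\mathbb E\,\delta(y,F)\le\tfrac12\,m^{3/2}e^{(D-\gamma)/2}.$$

The proof is in Appendix B.

From now on $m\le n$, $\gamma=20\log n$, and the targets come from a fixed finite set. Call $(y,f)$ *accurate* if $\delta(y,f)\le n^{-3}$. By Markov's inequality,
$$\Pr[(y,F)\text{ is not accurate}]\le n^{-5}\quad\text{for every }y.\tag{4}$$
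When constructing strategies, we rescale the payoffs so that $|u_{ab}|\le1$.

**Definition 13.** In a *round*, Alice plays the outputs of a code up to and including a time $\theta$. With $Z_t=\sum_{v\le t}(U(q_v)-u_{A_vB_v})$, the time $\theta$ is the first $t$ such that
$$Z_t-Z_s>4\sqrt{(t-s)\log n}\quad\text{for some }0\le s<t.$$
If there is no such $t\le m$, then $\theta=m$.

Alice can compute $\theta$ from her realized payoffs. The outputs and $T$ remain defined even if the round stops before $T$.

**Lemma 14.** *Let $(y,f)$ be accurate, and let each $B_t$ be an arbitrary function of $A^{t-1}$. Then, under $P_{y,f}$, we have $\Pr[\theta<T]\le2n^{-3}$ and*
$$\mathbb E\sum_{t\le\theta}u_{A_tB_t}\ \ge\ \mathbb E\Big[\sum_{t\le\theta}U(q_t)-4\sqrt{(\theta-T)^+\log n}\Big]-3.$$

*Proof.* Keep Bob's functions fixed and work first under $P_y$. Then $Z$ is a supermartingale for the filtration generated by $(X^{k_t},A^t)$, and $T$ is a stopping time. Thus $\mathbb EZ_T\le0$. Each increment of $Z$ lies in a fixed interval of length $2$. The Azuma–Hoeffding inequality and a union bound over $(s,t)$ give $P_y[\theta<T]\le n^2\cdot n^{-8}$.

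Both $Z_T$ and the event $\{\theta<T\}$ are determined by $(T,A^T)$, and $|Z_T|\le2n$. So under $P_{y,f}$ we have $\mathbb EZ_T\le4n^{-2}$ and $\Pr[\theta<T]\le2n^{-3}$.

If $\theta>T$, the round did not stop at $\theta-1$, and hence $Z_\theta-Z_T\le4\sqrt{(\theta-T)\log n}+2$. If $\theta<T$, then $Z_\theta-Z_T\le2n$. Taking expectations proves the claim. ∎

All strategies below are analyzed against a Bob who knows $Y^n$ from the start. A causal strategy of this kind bounds both $v_n$ and $v_n'$ from below.

### 3.3 Proof of Theorem 5

If $h=0$, a pure action secures $J(0)$. So let $h>0$. Let $h_0$ be the largest corner below $h$, or $0$ if there is none, and take $p_0\in\mathcal P(h_0)$.

Alice first plays a fixed action for $d=\lceil C_1\log n\rceil$ stages, where $C_1$ is a large constant. She then plays a round with $m=n-d$ and $k_t=t+d$. As long as the targets equal $p_0$, equation (3) gives $\mathbb EW_t\ge(h-h_0)(d+t)$. For such $t$, and $C_1$ large enough, Hoeffding's inequality gives
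$$\Pr[W_t<\gamma]\le e^{-c(d+t)}\le n^{-12}.\tag{5}$$

Suppose there is no corner above $h$. Then $U(p_0)=J(h)$, and we use the target $p_0$ throughout. By (4), (5) and Lemma 14, we have $\theta=T=m$ except with probability $O(n^{-3})$. Averaged over $F$, the total payoff against a best reply to $F$ is therefore at least $nJ(h)-O(\log n)$. Some fixed code does at least as well.

Otherwise, let $h_1$ be the smallest corner above $h$, take $p_1\in\mathcal P(h_1)$, and let $\lambda>0$ be the slope of $J$ on $[h_0,h_1]$.

**The strategy.** Write $h=\alpha h_0+(1-\alpha)h_1$ and $n_0=\lfloor\alpha(n-n^{2/3})\rfloor$. Use the target $p_0$ for $t\le n_0$ and $p_1$ afterwards. For $t\ge n_0$, equation (3) reads
$$\mathbb EW_t=(h_1-h)(n-n^{2/3}-t)+O(\log n).$$
By (5) and Hoeffding's inequality, the event
$$\mathcal E=\{n-2n^{2/3}\le T<m\}$$
has probability at least $1-n^{-10}$.

Call $y=y^n$ *good* for a code $f$ if:

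1. $(y,f)$ is accurate;
2. $P_y[\mathcal E^c]\le n^{-3}$;
3. $|\sum_{s\in I}(\eta(y_s)-h)|\le C_2\sqrt{|I|\log n}$ for every interval $I\subset\{1,\dots,n\}$.

Take $C_2$ large. By (4) and the inequalities of Markov and Hoeffding, there is a code $f_n$ for which $Y^n$ is good with probability at least $1-n^{-4}$. Alice uses this code.

When the round ends, $l=n-d-\theta$ stages remain. She plays them with the strategy for horizon $l$, defined recursively, using only the last $l$ source symbols. Below a fixed large horizon $n_*$ she plays arbitrarily.

**The loss in one round.** For a single letter $y_s$ put $g(y_s)=J(h)+\lambda(\eta(y_s)-h)$, so that $\mathbb Eg(Y_s)=J(h)$. Fix a good $y$, and set
$$R_t=\sum_{s\le t}\big(U(q_s)-g(y_{s+d})\big)=\lambda\sum_{s\le t}\big(H(q_s)-\eta(y_{s+d})\big).$$
Under $P_y$, the process $W_t+R_t/\lambda$ is a martingale. Also $W_0\ge0$, $W_T<\gamma$ on $\mathcal E$, and $W_T\le Cn$ always. Optional stopping gives
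$$\mathbb ER_T=\lambda\,\mathbb E[W_0-W_T]\ge-C\log n.$$
Since $R_T$ is a function of $T$ of size $O(n)$, a bound of the same form holds under $P_{y,f_n}$.

Under $P_{y,f_n}$, the event $\mathcal E\cap\{\theta\ge T\}$ has probability $1-O(n^{-3})$. On it, all targets after time $T$ equal $p_1$. With $v=\theta-T$, property 3 gives
$$R_\theta-R_T-4\sqrt{v\log n}\ \ge\ \lambda(h_1-h)v-(\lambda C_2+4)\sqrt{v\log n}\ \ge\ -C\log n.$$
By Lemma 14, the expected payoff in the first $d+\theta$ stages of the game is therefore at least
$$\mathbb E\sum_{s\le d+\theta}g(y_s)-C\log n.\tag{6}$$

**The recursion.** Let $\Gamma_n(y)$ be the maximum, over Bob's strategies, of $\sum_{s\le n}g(y_s)$ minus Alice's expected total payoff given $Y^n=y$. Then $|\Gamma_n|\le Cn$. Write $y_{[l]}$ for the last $l$ letters of $y$.

Given $y$ and the play up to the end of the round, the unread source symbols keep their original product law. Moreover, $l\le2n^{2/3}$ except with probability $O(n^{-3})$. So for good $y$, (6) yields
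$$\Gamma_n(y)\le C\log n+\max_{0\le l\le2n^{2/3}}\Gamma_l(y_{[l]}).$$
Iterate this inequality until the horizon is below $n_*$ or the suffix is not good. Since $2l^{2/3}\le l^{3/4}$ for $l\ge n_*$, the logarithms decrease geometrically. Hence, for every $y$,
$$\Gamma_n(y)\le C\log n+C\sum_{l=n_*}^n l\cdot\mathbf 1[y_{[l]}\text{ is not good for }f_l].$$
At $y=Y^n$, the last sum has expectation at most $\sum_l l^{-3}$. Thus $\mathbb E\Gamma_n(Y^n)\le C\log n$, which proves the theorem. ∎

### 3.4 Proof of Theorem 6

#### 3.4.1 Achievability proof

**Proposition 15.** *Consider any game and source, and numbers $\lambda_-\ge\lambda_+\ge0$. Suppose that $H(p_*)=h$, and that $p_-$ has entropy $h_-<h$ and satisfies*
$$U(p_-)=U(p_*)-\lambda_-(h-h_-).$$
*If $\lambda_+>0$, suppose also that $p_+$ has entropy $h_+>h$ and satisfies*
$$U(p_+)=U(p_*)+\lambda_+(h_+-h).$$
*Let $K$ satisfy (2) with target $p_*$. Put $s^2=\operatorname{Var}(\imath(X,Y)+\log p_*(A))$, where $A\sim K(\cdot|X)$ given $(X,Y)$. Then, in the causal game, Alice can secure the total payoff*
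$$nU(p_*)-(\lambda_--\lambda_+)s\sqrt{2n/\pi}-o(\sqrt n).$$
*In the non-causal game the same holds with $s/2$ in place of $s$. Her strategies depend on Bob's actions only through the realized payoffs.*

*Proof.* Put
$$L=\lceil n^{4/5}\rceil,\qquad \ell=\lceil\sqrt L\log n\rceil,\qquad \zeta=\sqrt\ell\log n,\qquad N=\lfloor n/L\rfloor-1.$$
Then $\ell+N\zeta=o(\sqrt n)$ and $N\ell=o(L)$.

**Two schemes.** Both schemes read a batch of $L$ source symbols, with $m=L+2\ell$ and $k_t=\min\{t+\ell,L\}$.

- The *plain* scheme has all targets equal to $p_*$, and uses the kernel $K$ for $t\le L-\ell$.
- The *refill* scheme differs only in its first $r=\lceil h\ell/(h-h_-)\rceil$ stages, which have target $p_-$ and the default kernel.

The two random codes share $F_t$ for $t>r$. Using the outputs of the plain code, define
$$\xi=\sum_{t\le L-\ell}\big(\imath(X_{t+\ell},Y_{t+\ell})+\log p_*(A_t)\big).$$
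This is a sum of i.i.d. centered terms of variance $s^2$.

Let $\epsilon=0$ for the plain scheme and $\epsilon=1$ for the refill scheme. By Hoeffding's inequality, w.o.p. $|\xi|\le h\ell/4$ and $W_t\ge h\ell/2>\gamma$ for all $t\le L-\ell$. For $t\ge L-\ell$, the difference
$$W_t-\xi-h(L+\epsilon\ell-t)$$
is $O(1)$ plus a bounded number of sums of $O(\ell)$ independent bounded centered terms. So w.o.p. it is at most $h\zeta/2$ in absolute value for all such $t$. Consequently, w.o.p.,
$$|T-(L+\epsilon\ell+\xi/h)|\le\zeta\qquad\text{and}\qquad|\xi|/h+\zeta\le\ell/2.\tag{7}$$

**The causal strategy.** Split the source into $N$ batches of size $L$ and a last batch of size $L'\in[L,2L)$. Draw independent codes for different batches. Alice plays a fixed action for $2\ell$ stages, and then plays one round per batch.

Define the *lead* $d_j$ by saying that $(j-1)L+d_j$ stages precede round $j$. Thus $d_1=2\ell$ and $d_{j+1}=d_j+\theta_j-L$. In particular $d_j\le2\ell j=o(L)$ always. If $d_j<\ell$ at some point, Alice plays a fixed action for the rest of the game. Otherwise the symbols needed in round $j$ arrive in time.

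For $j\le N$, she uses the refill scheme ($\epsilon_j=1$) if $d_j<2\ell$, and the plain scheme ($\epsilon_j=0$) otherwise.

In the last round, with $d=d_{N+1}$, she takes $m=L'-d$ and $k_t=t+d$. If $\lambda_+>0$, the first $\lfloor h(d-\ell)/(h_+-h)\rfloor$ targets are $p_+$. All other targets are $p_*$. A code is drawn in advance for each possible $d$. By (3), $\mathbb EW_t\ge h\ell$ for all $t$, so w.o.p. $T=m$ for all these codes.

**Its payoff.** Let Bob know all codes and $Y^n$. Given these and the past play, each new batch has its original conditional law. Lemma 14 therefore applies to every round whose code is accurate.

There are $O(n)$ codes. By (4) and Lemma 14, outside an event of probability $O(n^{-2})$ the following hold:

- all codes are accurate;
- all the estimates above that hold w.o.p. are valid;
- $\theta_j\ge T_j$ in every round played.

The exceptional event contributes $o(1)$ to the expectations below, so we work outside it. By (7),
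$$d_{j+1}\ge d_j+\epsilon_j\ell+\xi_j/h-\zeta\ge d_j+\epsilon_j\ell-\ell/2.\tag{8}$$
By induction, $d_j\ge\ell$ for all $j$.

Put $R=\sum_j\epsilon_j$ and $\Xi_j=\sum_{i\le j}\xi_i$. If $j$ is the last refill round, then (8) gives
$$2\ell>d_j\ge2\ell+(R-1)\ell+\Xi_{j-1}/h-N\zeta.$$
This proves the first inequality below, which is trivial when $R=0$. Summing (8) proves the second:
$$h\ell R\le\max_{0\le j\le N}(-\Xi_j)+h\ell+hN\zeta,\qquad hd_{N+1}\ge h\ell R+\Xi_N-hN\zeta.$$
Hence the sum of $U(q_t)$ over all stages played in rounds is at least
$$nU(p_*)-\lambda_-h\ell R+\lambda_+hd_{N+1}-O(\ell+N),$$
which in turn is at least
$$nU(p_*)-(\lambda_--\lambda_+)\max_{0\le j\le N}(-\Xi_j)+\lambda_+\Xi_N-o(\sqrt n).$$
Since $\theta_j-T_j\le3\ell$, the error terms of Lemma 14 add up to $O(N\zeta)=o(\sqrt n)$.

The variables $\Xi_j$ depend on the source and the plain codes, but not on the play. Averaged over the codes, they are values of a centered random walk with at most $n$ bounded steps of variance $s^2$. Thus $\mathbb E\Xi_N=0$, and Lemma 1 gives
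$$\mathbb E\max_j(-\Xi_j)\le s\sqrt{2n/\pi}+o(\sqrt n).$$
The claimed payoff is therefore achieved on average over the codes, even when Bob best replies to them. Some fixed choice of codes secures it.

**The non-causal strategy.** Put $\ell'=\lceil\sqrt n\log n\rceil$ and $\zeta'=\sqrt{\ell'}\log n$. Starting at stage $1$, Alice plays a plain round with $(L,\ell,\zeta)$ replaced by $(n-L,\ell',\zeta')$. Let $d=\theta-(n-L)$. As in (7), except with probability $O(n^{-3})$ we have $|d|\le2\ell'$ and $hd\ge\xi-h\zeta'$. If $|d|>2\ell'$, she continues arbitrarily.

Otherwise she plays a second round on the last $L$ symbols, with $m=L-d$ and $k_t\equiv L$. Put $z=h(d-\ell)$.

- If $z<0$, the first $\lceil-z/(h-h_-)\rceil$ targets are $p_-$.
- If $z\ge0$ and $\lambda_+>0$, the first $\lfloor z/(h_+-h)\rfloor$ targets are $p_+$.

All other targets are $p_*$. Their total entropy is at most $h(L-\ell)$, so w.o.p. $T=m$ for all $d$.

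The sum of $U(q_t)$ over both rounds is at least
$$nU(p_*)+\lambda_+z-(\lambda_--\lambda_+)z^--O(1).$$
This is a nondecreasing Lipschitz function of $z$, and $z\ge\xi-o(\sqrt n)$. The error terms of Lemma 14 are $O(\zeta')=o(\sqrt n)$. Finally $\mathbb E\xi=0$, and $\mathbb E\xi^-=\frac s2\sqrt{2n/\pi}+o(\sqrt n)$ by Lemma 1. We conclude by fixing the codes as before. ∎

We now apply the proposition at a corner $h$. By Lemma 4, we can take $p_-$ at the preceding corner, or at $0$ if there is none. If $\lambda_+>0$, we can take $p_+$ at the next corner.

Choose $p_*\in\mathcal P(h)$ with $V(p_*)=V_{\min}$, and let $K(\cdot|x)=p_*$. Then $s=\overline\sigma$, which proves the upper bound $\kappa\overline\sigma$. In cases (b) and (c), $\overline\sigma=\underline\sigma$.

**Case (a).** Here we correlate the surprisal of the actions with that of the source. Group the stages into blocks of a fixed length $\nu$. In the block game:

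- the source is $(X^\nu,Y^\nu)$;
- Alice chooses a word in $\mathcal A^\nu$;
- Bob chooses a rule giving each action in the block as a function of Alice's earlier actions in it;
- the payoff is the sum over the block.

Both $H$ and $U$ are additive on product pmfs. The strategies of Proposition 15 need only realized payoffs. They can therefore be run in the original game with a delay of one block, at a cost of $O(\nu)$.

Let $v$ attain the minimum defining $\underline\sigma$. Let $p_*^{(\nu)}$ be a product of $\nu$ members of $\mathcal P(h)$, with the average of their values of $V$ tending to $v$. Use $p_\pm^{\otimes\nu}$ for the other two pmfs. Given $y^\nu$, consider
$$G=\nu^{-1/2}\sum_{i\le\nu}\big(\imath(X_i,y_i)-\eta(y_i)\big),\qquad G'=\nu^{-1/2}\big(-\log p_*^{(\nu)}(A^\nu)-\nu h\big).$$
Couple $X^\nu\sim\prod_ip_{X|Y}(\cdot|y_i)$ with $A^\nu\sim p_*^{(\nu)}$ as follows. Generate $G$ and $G'$ from one uniform variable through their quantile functions. Then draw $X^\nu$ given $G$, and $A^\nu$ given $G'$.

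This coupling depends on $y^\nu$ only through the posteriors, which by (a) are functions of $X^\nu$. So it defines a kernel from $\mathcal X^\nu$ to $\mathcal A^\nu$ that satisfies (2). Its variance $s_\nu^2$ satisfies
$$s_\nu^2/\nu=V_0+\mathbb E(G-G')^2.$$
For almost every sequence $(Y_i)$, the central limit theorem shows that the conditional laws of $G$ and $G'$ converge to $\mathcal N(0,V_1)$ and $\mathcal N(0,v)$. Their second moments converge too, so the quantile functions converge in $L^2(0,1)$. By bounded convergence,
$$\mathbb E(G-G')^2\to(\sqrt{V_1}-\sqrt v)^2.$$
Thus $s_\nu/\sqrt\nu\to\underline\sigma$. Apply Proposition 15 with $\lfloor n/\nu\rfloor-1$ blocks, let $n\to\infty$, and then let $\nu\to\infty$. This gives the upper bound $\kappa\underline\sigma$.

#### 3.4.2 Converse proof

Fix an optimal strategy of Alice. Inductively, let $\mu_t$ be the conditional pmf of $A_t$ given Bob's information, and let Bob play a pure best reply to $\mu_t$. The total expected payoff is $\sum_t\mathbb EU(\mu_t)$.

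In both games, $\mu_t$ is the law of $A_t$ given $(Y^n,A^{t-1})$. In the causal game this holds because the later $Y$'s are independent of $(X^t,Y^t)$. Define
$$M_t=\sum_{s\le t}\big(-\log\mu_s(A_s)-H(\mu_s)\big),$$
$$S^0_t=\sum_{s\le t}(\eta(Y_s)-h),\qquad S^1_t=\sum_{s\le t}\big(\imath(X_s,Y_s)-\eta(Y_s)\big).$$
In the causal game, $A^t$ is a function of $(X^t,Y^n)$, so $p(A^t|Y^n)\ge p(X^t|Y^n)$. Taking logarithms gives
$$\sum_{s\le t}\big(h-H(\mu_s)\big)\ge M_t-S^1_t-S^0_t.\tag{9}$$
In the non-causal game, (9) holds for $t=n$. In both games it follows that $\sum_t\mathbb EH(\mu_t)\le nh$. By concavity and monotonicity of $J$, this gives $v_n,v_n'\le J(h)$ for any $h$.

At a corner, concavity gives, for every $p$,
$$J(h)-U(p)\ge\lambda_+(h-H(p))+(\lambda_--\lambda_+)(h-H(p))^+.$$
Apply this to $p=\mu_t$, sum over $t$, and use (9). We obtain
$$\sqrt n\,(J(h)-v_n)\ge\kappa\,\Psi(M-S^1),\qquad\text{where }\Psi(Z)=\frac{\mathbb E\max_{0\le t\le n}(Z_t-S^0_t)}{\sqrt{2n/\pi}}.$$
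In the non-causal game the same bound holds for $2\sqrt n\,(J(h)-v_n')$, with $2(Z_n-S_n^0)^+$ in place of the maximum. In both cases $\Psi$ is convex. It remains to prove that $\liminf\Psi(M-S^1)\ge\underline\sigma$.

**The variance of $M$.** Fix $\lambda\in(\lambda_+,\lambda_-)$, and put
$$\phi(p)=J(h)+\lambda(H(p)-h)-U(p).$$
This function is continuous and nonnegative, and it vanishes exactly on $\mathcal P(h)$. Moreover, $\frac1n\sum_t\mathbb E\phi(\mu_t)$ is at most the gap between $J(h)$ and the value, which tends to $0$.

By compactness, for each $\epsilon>0$ the distance from $V(p)$ to $[V_{\min},V_{\max}]$ is at most $\epsilon+C_\epsilon\phi(p)$. Hence the distance from $\frac1n\sum_tV(\mu_t)$ to this interval tends to $0$ in probability.

For fixed real $\alpha$, regard $\alpha M-S^0$ as a martingale with $2n$ steps. In the causal game, reveal $Y_1,A_1,Y_2,A_2,\dots$ in turn; the intermediate steps change the maximum by $O(1)$. In the non-causal game, reveal all the $Y_t$ first and then the $A_t$. The conditional variances sum to $nV_0+\alpha^2\sum_tV(\mu_t)$. The conditional fourth moments are bounded, since $\sum_ap(a)|\log p(a)|^4$ is bounded on $\Delta(\mathcal A)$. Lemma 1 gives
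$$\sqrt{V_0+\alpha^2V_{\min}}-o(1)\le\Psi(\alpha M)\le\sqrt{V_0+\alpha^2V_{\max}}+o(1).\tag{10}$$
Applied to the random walk $\alpha S^1-S^0$, it gives
$$\Psi(\alpha S^1)\to\sqrt{V_0+\alpha^2V_1}.\tag{11}$$

The joint law of $M$ and $S^1$ is under Alice's control. The following convexity argument avoids it.

**If $V_1\in[V_{\min},V_{\max}]$.** Both $M$ and $S^1$ have mean zero given $Y^n$. Jensen's inequality gives $\Psi(M-S^1)\ge\Psi(0)\to\sqrt{V_0}=\underline\sigma$.

**If $V_1>V_{\max}$.** Take $w\in(V_{\max},V_1)$, and put $\alpha=1-\sqrt{w/V_1}$ and $\sigma_w^2=V_0+(\sqrt{V_1}-\sqrt w)^2$. By convexity,
$$\Psi(-\alpha S^1)\le\alpha\Psi(M-S^1)+(1-\alpha)\Psi\Big(-\frac{\alpha}{1-\alpha}M\Big).$$
By (11), the left side tends to $\sigma_w$. By (10), the last $\Psi$ is at most $\sigma_w+o(1)$. So $\liminf\Psi(M-S^1)\ge\sigma_w$. Now let $w\downarrow V_{\max}$.

**If $V_1<V_{\min}$.** Take $w\in(V_1,V_{\min})$, and put $\alpha=1-\sqrt{w/V_{\min}}$ and $\sigma_w^2=V_0+(\sqrt{V_{\min}}-\sqrt w)^2$. By convexity,
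$$\Psi(\alpha M)\le\alpha\Psi(M-S^1)+(1-\alpha)\Psi\Big(\frac{\alpha}{1-\alpha}S^1\Big).$$
The left side is at least $\sigma_w-o(1)$, and the last $\Psi$ is at most $\sigma_w+o(1)$. So again $\liminf\Psi(M-S^1)\ge\sigma_w$. Letting $w\downarrow V_1$ completes the proof of Theorem 6. ∎

### 3.5 Proof of Theorem 9

The idea is that a small loss forces Alice to learn the surprisal of her source accurately, while Bob can make her pay for whatever his actions reveal.

**The stage game.** For $p\in\Delta(\mathcal A)$, put $w=1-p(0)$ and $z=p(1)-p(-1)$. Let $D$ be the relative entropy of the sign of $A$, given $A\ne0$, from a fair sign; put $D=0$ if $w=0$. With $H_b$ the binary entropy,
$$H(p)=H_b(w)+w\log2-wD.$$
We have $D\le1$. Bounding relative entropy by the chi-square divergence gives $w^2D\le z^2$. Also $H_b(w)\ge2w(1-w)$. Therefore
$$wD=w^2D+w(1-w)D\le z^2+\tfrac12H_b(w).\tag{12}$$
With $\lambda=1/(2\log2)<1$, it follows that
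$$U(p)=\frac w2-|z|\le\frac w2-z^2\le\lambda H(p)-\frac\lambda2H_b(w)-(1-\lambda)z^2.\tag{13}$$
Equality $U=\lambda H$ holds for the pure action $0$ and for a fair sign. So $J$ is linear on $[0,\log2]$, and $J(h)=\lambda h$. Theorem 5 gives the upper bound on the gap.

**A reply for Bob.** Suppose that a strategy of Alice secures the total payoff $n\lambda h-\Delta$. Let $\mu_t$ be the law of $A_t$ given Bob's information, which is again its law given $(Y^n,A^{t-1},B^{t-1})$. Let $w_t,z_t,D_t$ be the corresponding quantities. Bob draws $B_t\in\{-1,1\}$ with mean $-z_t$, using fresh randomness. Call the resulting law $P$. His conditional expected payment at stage $t$ is $w_t/2-z_t^2$.

Put $I=\sum_t\imath(X_t,Y_t)$. By Bayes' rule, in which Bob's action probabilities cancel,
$$S:=I+\sum_t\log\mu_t(A_t)=-\log p(X^n|Y^n,A^n,B^n)\ge0.$$
Since $\mathbb ES=nh-\sum_t\mathbb EH(\mu_t)$, summing (13) gives
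$$\lambda\,\mathbb ES+\frac\lambda2\sum_t\mathbb EH_b(w_t)+(1-\lambda)\sum_t\mathbb Ez_t^2\le\Delta.\tag{14}$$

**Alice must track $I$.** Let $Q=\sum_t|A_t|$. Then
$$I-Q\log2=S+\Lambda_1-\Lambda_2,$$
where
$$\Lambda_1=-\sum_{t:A_t\neq0}\log w_t-\sum_{t:A_t=0}\log(1-w_t),\qquad\Lambda_2=\sum_{t:A_t\ne0}\log\frac{2\mu_t(A_t)}{w_t}.$$
Here $\Lambda_1\ge0$, $\mathbb E\Lambda_1=\sum_t\mathbb EH_b(w_t)$ and $\mathbb E\Lambda_2=\sum_t\mathbb E[w_tD_t]$.

Each stage contributes to $e^{-\Lambda_2}$ a factor with conditional mean at most $1$. Hence $\mathbb E\Lambda_2^-\le\mathbb Ee^{-\Lambda_2}\le1$, and so $\mathbb E|\Lambda_2|\le\mathbb E\Lambda_2+2$. By (12) and (14),
$$\mathbb E|I-Q\log2|\le C_3(\Delta+1).$$
Thus the event $\mathcal E=\{|I-Q\log2|\le2C_3(\Delta+1)\}$ satisfies $P[\mathcal E]\ge1/2$.

**A change of measure.** Let $P'$ be the law when Bob instead plays independent fair signs. Under $P'$, condition on $(X^n,B^n)$. Then $Q$ is fixed, and $I$ is a sum of independent bounded variables.

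By hypothesis, $\operatorname{Var}(\imath(X,Y)\mid X=x)>0$ for some $x$. So the conditional variance of $I$ is at least $cn$, except with exponentially small probability. The Berry–Esseen theorem gives
$$P'[\mathcal E]\le C(\Delta+1)/\sqrt n.\tag{15}$$

If Alice's strategy is autonomous, then $\mathcal E$ depends only on $(X^n,Y^n)$. Hence $P[\mathcal E]=P'[\mathcal E]$, and (15) gives $\Delta\ge c\sqrt n$.

For a general strategy, the chain rule for relative entropy and (14) give
$$\mathrm{KL}(P\|P')\le\sum_t\mathbb Ez_t^2\le\frac{\Delta}{1-\lambda}.$$
Data processing gives $\mathrm{KL}(P\|P')\ge P[\mathcal E]\log(1/P'[\mathcal E])-\log2$. Therefore
$$\frac\Delta{1-\lambda}\ge\frac12\log\frac{\sqrt n}{C(\Delta+1)}-\log2,$$
which forces $\Delta\ge c\log n$. ∎

## Appendix A. Proof of Lemma 1

We use the martingale invariance principle in the following form (Helland, 1982). Consider a martingale difference array and stopping times $\rho_n(c)$ that are nondecreasing and right-continuous in $c\ge0$. Suppose that, for each $c$, the conditional variances summed up to $\rho_n(c)$ tend to $c$ in probability, and the conditional Lindeberg sums tend to $0$ in probability. Then the process of sums up to $\rho_n(c)$ converges weakly to standard Brownian motion.

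Extend $Z$ beyond time $k$ by independent fair signs, and put $\rho(c)=\max\{t:\langle Z\rangle_t\le cn\}$. This is a stopping time because $\langle Z\rangle$ is predictable. Also $\rho(c)=O(n)$ and $\langle Z\rangle_{\rho(c)}=cn+O(1)$. The fourth-moment bound gives the Lindeberg condition. So $Z_{\rho(\cdot)}/\sqrt n$ converges to Brownian motion.

Let $S_t$ be either $\max_{s\le t}Z_s$ or $2Z_t^+$. Both are submartingales. By Doob's inequality, their suprema over $O(n)$ steps have $L^2$ norm $O(\sqrt n)$. Uniform integrability and the reflection principle give
$$\mathbb ES_{\rho(c)}\big/\sqrt{2n/\pi}\to\sqrt c.$$

If $0\le c<a$, then $\Pr[\rho(c)\le k]\to1$. By optional stopping and the Cauchy–Schwarz inequality,
$$\mathbb ES_k\ge\mathbb ES_{k\wedge\rho(c)}=\mathbb ES_{\rho(c)}-o(\sqrt n).$$
If $c>b$, then $\Pr[\rho(c)\ge k]\to1$, and in the same way $\mathbb ES_{\rho(c)}\ge\mathbb ES_k-o(\sqrt n)$. Let $c\uparrow a$ and $c\downarrow b$, respectively. If $a=0$, the lower bound is trivial. ∎

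## Appendix B. Proof of Lemma 12

The event $\{T=0\}$ does not depend on the code. So fix $1\le t\le m$ and a word $a=a^t$ with $q(a):=\prod_{s\le t}q_s(a_s)>0$.

Let $r$ be the conditional pmf of the source given $y$. Let $\mathcal S$ be the set of $x=x^{k_t}$ with $r(x)>0$ for which source $x$ and outputs $a$ give $T=t$. Let $\chi_x$ be the indicator that $F_s(x^{k_s})=a_s$ for all $s\le t$. Then
$$Z:=P_{y,F}[T=t,\ A^t=a]=\sum_{x\in\mathcal S}r(x)\chi_x,$$
and $\mathbb EZ=P_y[T=t,A^t=a]\le q(a)$.

For $x,x'\in\mathcal S$, let $j$ be the largest $s\in\{1,\dots,t\}$ with $x^{k_s}=x'^{k_s}$. If there is no such $s$, then $\chi_x$ and $\chi_{x'}$ are independent. Otherwise the two words share their first $j$ code variables and no later ones, so
$$\operatorname{Cov}(\chi_x,\chi_{x'})\le\mathbb E[\chi_x\chi_{x'}]=\mathbb E[\chi_x]\prod_{s=j+1}^tK_s(a_s|x'_{k_s}).$$

Fix $x$ and $j$, and enlarge the sum over $x'$ to all words with prefix $x^{k_j}$. By (2),
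$$\sum_{x':\,x'^{k_j}=x^{k_j}}r(x')\prod_{s=j+1}^tK_s(a_s|x'_{k_s})=r(x^{k_j})\prod_{s=j+1}^tq_s(a_s)=q(a)e^{-W_j},$$
where $W_j$ is evaluated at $(x,y,a)$. Since $x\in\mathcal S$ and $j\le t$, we have $W_{j-1}\ge\gamma$. Hence $W_j\ge\gamma-D$.

Summing over $j$ and $x$ gives
$$\operatorname{Var}Z\le m\,q(a)e^{D-\gamma}\,\mathbb EZ\le m\,q(a)^2e^{D-\gamma}.$$
Thus $\mathbb E|Z-\mathbb EZ|\le q(a)\sqrt m\,e^{(D-\gamma)/2}$. Summing over $a$ and $t$ and dividing by $2$ proves the lemma. ∎
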